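# Polar Codes under Maximum-Likelihood Decoding: Scaling Exponent and Exact Probability of Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar codes approach capacity more slowly than optimal codes. The known proofs of this concern the successive-cancellation decoder, and leave open whether a better decoder could close the gap. We show that none can. On every binary-input memoryless symmetric channel, and for every sufficiently small target probability of error, the gaps to capacity under maximum-likelihood and successive-cancellation decoding differ by a factor of at most $O(\log^2 N)$. The two decoders therefore have the same scaling exponent. This remains true under arbitrary linear precoding and with a CRC of any fixed length. We also determine the maximum-likelihood probability of error at every fixed rate below capacity, up to a factor $1+o(1)$. It equals the minimum-distance term of the union bound.

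## I. Introduction

Polar codes [1] attain the capacity of every binary-input, memoryless, symmetric (BMS) channel under successive-cancellation (SC) decoding, but they need long blocks to come near it. Tal and Vardy [2] asked whether the decoder or the code is responsible, and their simulations pointed to the code. In this work we prove that the code is responsible, by analyzing the maximum-likelihood (ML) decoder.

Fix a BMS channel $W$ with capacity $0<I(W)<1$, and let $N=2^n$. Two independent copies of $W$ give rise to the channels

$$W^-(y_1,y_2|u_1)=\tfrac12\sum_{u_2}W(y_1|u_1\oplus u_2)W(y_2|u_2),$$

$$W^+(y_1,y_2,u_1|u_2)=\tfrac12W(y_1|u_1\oplus u_2)W(y_2|u_2).$$

For a string of signs $s$, we obtain $W^s$ by applying these transforms from left to right. We identify an index $a\in\{1,\dots,N\}$ with the $n$-bit expansion of $a-1$, most significant bit first, reading $0$ as '$-$' and $1$ as '$+$'. This defines the synthetic channel $W_a$. It has input $u_a$ and output $(y_1^N,u_1^{a-1})$. The transmitted word is $\sum_a u_a\mathbf g_a$, where the $\mathbf g_a$ are the rows of the polar transform.

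For a BMS channel $V$, let $P_e(V)$ be its ML probability of error, $Z(V)$ its Bhattacharyya parameter, and $H(V)=1-I(V)$.

**Definition 1 (Standard set).** A non-frozen set $\mathcal A$ is *standard* if it consists of the $|\mathcal A|$ best indices according to one of $P_e(W_a)$, $H(W_a)$, or $Z(W_a)$. Ties may be broken arbitrarily.

**Definition 2 (Codes on $\mathcal A$).** The *plain* polar code on $\mathcal A$ sets all frozen bits to zero. An *$r$-check* polar code on $\mathcal A$ sets each frozen bit to a linear function of the preceding bits, and imposes at most $r$ further linear constraints on $u_1^N$.

The second class contains the plain code. It also contains CRC-aided codes [2], codes with dynamic frozen bits [3], and PAC codes [4] whose rate profile is $\mathcal A$.

The SC probability of error satisfies

$$\max_{a\in\mathcal A}P_e(W_a)\le P_e^{\rm SC}\le\sum_{a\in\mathcal A}P_e(W_a).\tag{1}$$

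Shuval and Tal [5] improved the lower bound using pairs of error events, and asked about extensions to other decoders. The difficulty is that a better decoder can use later frozen bits to repair a wrong decision. For such a decoder, even the argument behind the left side of (1) fails. Earlier work on ML decoding concerns two regimes.

In the first regime the probability of error is fixed, and the gap to capacity decays roughly as $N^{-1/\mu}$. The number $\mu$ is the *scaling exponent*. Optimal codes have $\mu=2$. For polar codes under SC decoding, with $\sum_{a\in\mathcal A}Z(W_a)$ as the measure of error, $\mu$ is at least $3.553$ [6] and at most $4.63$ [7]. Mondelli, Hassani, and Urbanke [8] proved that a fixed-size list does not change the scaling exponent of the ML decoder. Their result does not compare that exponent with the SC exponent. To our knowledge, the value $2$ had not been excluded for ML decoding.

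Let $\Gamma^{\rm SC}(n,\epsilon)$ be $I(W)$ minus the largest rate of a plain polar code on a standard set with $P_e^{\rm SC}\le\epsilon$. Let $\Gamma_r^{\rm ML}(n,\epsilon)$ be $I(W)$ minus the largest rate of an $r$-check polar code on a standard set with $P_e^{\rm ML}\le\epsilon$. Denote

$$f_n=\frac1N\sum_{a=1}^N H(W_a)\bigl(1-H(W_a)\bigr).$$

**Theorem 1.** *There are absolute constants $c_0,K>0$ with the following property. For every $W$, every integer $r\ge0$, every $0<\epsilon\le(c_0/(r+1))^{2r+2}$, and all sufficiently large $n$,*

$$\tfrac12f_n\le\Gamma_r^{\rm ML}(n,\epsilon)\le\Gamma^{\rm SC}(n,\epsilon)\le Kn^2f_n.$$

Thus $\log N/\log(1/\Gamma)$ has the same upper limit and the same lower limit for both decoders. An exponent that ML decoding attains for every fixed $\epsilon$ is also attained by SC decoding, up to a logarithmic factor in the gap. We do not assume that a scaling law exists. Our $c_0$ is very small, and Section VII discusses larger $\epsilon$.

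In the second regime the rate $R<I(W)$ is fixed. Refining [9], Hassani, Mori, Tanaka, and Urbanke [10] showed that, for both decoders,

$$\log\log(1/P_e)=\frac n2+\frac{\sqrt n}{2}\,Q^{-1}\!\left(\frac{R}{I(W)}\right)+o(\sqrt n),$$

where $Q$ is the Gaussian tail function. In practice $P_e^{\rm ML}$ is often estimated by the minimum-distance term of the union bound. That estimate is justified for a fixed code as the noise vanishes. We show that it is asymptotically exact for a fixed channel, at all rates below capacity. Let $P_2(i)$ be the ML probability of error of the length-$i$ repetition code over $W$.

**Theorem 2.** *Let $0<R<I(W)$. Consider the plain polar code on a standard set of size $\lfloor NR\rfloor$. Let $d$ be its minimum distance and $M$ its number of codewords of weight $d$. There is $c_1=c_1(W)>0$ such that, as $n\to\infty$,*

$$P_e^{\rm ML}=\bigl(1+O(e^{-c_1d})\bigr)\,M\,P_2(d).$$

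*In particular, $P_e^{\rm ML}=Z(W)^{(1+o(1))d}$.*

The distance $d$ can be read off $\mathcal A$. A closed formula for $M$ appears in [11] for sets that respect the universal partial order of synthetic channels.

The proofs consist of four steps.

1. Bound the ML probability of error from below using the last frozen index (Section III).
2. Show that nearly noiseless synthetic channels carry only a small part of $f_n$ (Section IV).
3. Show that distant codewords almost never cause an error (Section V).
4. Show that, among the remaining codewords, only the nearest matter (Section VI).

## II. Overview of Our Method

Once the last frozen bit has passed, there is nothing left with which to repair a decision. The synthetic channel that follows it must therefore be reliable, whatever the decoder. We show that the last frozen channel must then be reliable too. In a standard set, every non-frozen channel is at least as good as that one. ML decoding thus needs essentially the same polarization as SC decoding, and Theorem 1 follows.

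For Theorem 2 the union bound over all codewords is too weak, and we apply it only to light ones. For the heavy ones we set aside a small random part of the channel output. The rest of the output suffices to produce a short list. The part that was set aside then removes the distant members of the list.

### A. Notation

Logarithms are to base $2$. For continuous outputs, sums stand for integrals. We write $|c|$ for Hamming weight, $w(s)$ for the number of '$+$' signs in $s$, and $\mathbb E[\xi;\mathcal G]$ for the expectation of $\xi$ times the indicator of $\mathcal G$. Let $S_1,S_2,\dots$ be independent uniform signs, and let $V_j=W^{S_1\cdots S_j}$. Then $V_n$ is a uniformly chosen synthetic channel. Finally, $E(V)=2P_e(V)$.

### B. Known Facts

The following hold for every BMS channel $V$; see [1], [12], and [13, Ch. 4].

$$E(V)\le H(V)\le Z(V),\qquad Z(V)^2\le\min\{H(V),\,2E(V)\},\tag{2}$$

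$$H(V^-)+H(V^+)=2H(V),\qquad H(V)^2\le H(V^+)\le H(V),\tag{3}$$

$$Z(V^+)=Z(V)^2,\qquad Z(V)\le Z(V^-)\le2Z(V).\tag{4}$$

Both transforms preserve degradation, and $V^-\preccurlyeq V\preccurlyeq V^+$. Channel $V$ is degraded with respect to the binary erasure channel (BEC) with erasure probability $E(V)$. Consequently,

$$E(V)^2\le E(V^+)\le E(V)\le E(V^-)\le2E(V).\tag{5}$$

By symmetry, all cosets of a linear code have the same ML probability of error and the same equivocation. Passing to a linear subcode does not increase the ML probability of error.

Row $\mathbf g_a$ has weight $2^{w(a)}$. The rows with $w(a)\ge w$ span the Reed–Muller code ${\rm RM}(n-w,n)$, whose minimum distance is $2^w$. Hence the plain code on $\mathcal A$ has $d=2^w$ with $w=\min_{a\in\mathcal A}w(a)$, and it is contained in ${\rm RM}(n-w,n)$.

## III. A Lower Bound for Every Decoder

In this section we find a substitute for the left side of (1) that holds under ML decoding. The last frozen index has been used before to bound the list size needed for ML performance [14]. Here it yields a converse.

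**Theorem 3.** *Let $\mathcal C$ be an $r$-check polar code on any set $\mathcal A$, and let $\ell=\lceil\log(r+1)\rceil$. Let $b$ be the largest frozen index, and suppose that $b\le N-2^\ell$. Then*

$$P_e^{\rm ML}(\mathcal C)\ge\tfrac12\bigl(2^{-\ell}P_e(W_b)\bigr)^{2r+2}.$$

The proof uses a relation between neighboring synthetic channels.

**Lemma 4.** *If string $s'$ immediately follows string $s$ in the index order, then $E(W^{s'})\ge E(W^s)^2/4$.*

*Proof.* The strings have a common prefix $p$. After it, $s$ has one '$-$' followed only by '$+$' signs, and $s'$ has one '$+$' followed only by '$-$' signs. By (5),

$$E(W^s)\le E(W^{p-})\le2E(W^p),\qquad E(W^{s'})\ge E(W^{p+})\ge E(W^p)^2.\qquad\blacksquare$$

*Proof of Theorem 3.* Divide the indices into consecutive blocks of size $2^\ell$, labeled by their first $n-\ell$ signs. Let $s$ label the block containing $b$, let $s'$ label the next block, and put $V=W^{s'}$. By (5), $E(W_b)\le2^\ell E(W^s)$. Lemma 4 then gives

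$$E(V)\ge\bigl(2^{-\ell}P_e(W_b)\bigr)^2.\tag{6}$$

Let $B$ be the last index of block $s$, and let $\mathcal T$ be the span of $\mathbf g_{B+1},\dots,\mathbf g_N$. Every word of $\mathcal T$ satisfies the frozen-bit constraints. Hence $\mathcal C'=\mathcal C\cap\mathcal T$ has codimension at most $r$ in $\mathcal T$.

Now let $U_1^N$ be uniform, and give the receiver $(Y_1^N,U_1^B)$. The transmitted word is uniform on a known coset of $\mathcal T$, which is a union of at most $2^r$ cosets of $\mathcal C'$. Apply ML decoding to each of them. The result is a list of size at most $2^r$ that misses the transmitted word with probability $P_e^{\rm ML}(\mathcal C')\le P_e^{\rm ML}(\mathcal C)$.

By the recursive polar construction, $(Y_1^N,U_1^B)$ is in one-to-one correspondence with the outputs of $2^\ell$ independent copies of $V$. Their inputs are independent uniform bits, determined by $U_{B+1}^{B+2^\ell}$. Our list therefore yields a list of at most $2^r$ candidates for these inputs.

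Replacing each copy of $V$ by a BEC with erasure probability $E(V)$ can only help the receiver. The first $r+1$ copies are then all erased with probability $E(V)^{r+1}$. In that event, any list of size $2^r$ misses with probability at least $1/2$. Thus $P_e^{\rm ML}(\mathcal C)\ge E(V)^{r+1}/2$, and (6) completes the proof. $\blacksquare$

*Remark 1.* Let $r=0$ in Theorem 3, and let $\mathcal A$ be chosen according to $P_e(W_a)$. Then, at every block length,

$$P_e^{\rm ML}\ge\tfrac12\Bigl(\max_{a\in\mathcal A}P_e(W_a)\Bigr)^2\ge\tfrac12\bigl(P_e^{\rm SC}/N\bigr)^2.$$

## IV. The Gap to Capacity

Theorem 3 forces the non-frozen channels below a small constant threshold. SC decoding succeeds at the threshold $N^{-2}$. In this section we show that the two thresholds lead to nearly the same gap.

### A. Nearly Noiseless Channels

As in [6], we follow test functions along the polarization process. Put $x(V)=\log(1/Z(V))$ and

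$$f(V)=H(V)\bigl(1-H(V)\bigr),\qquad \psi(V)=\begin{cases}x(V)^{-2},&x(V)\ge16,\\0,&\text{otherwise.}\end{cases}$$

Then $f_n=\mathbb Ef(V_n)$. Let $\psi_n=\mathbb E\psi(V_n)$.

**Lemma 5.** *We have $\frac34f_n\le f_{n+1}\le f_n$ for all $n$. For all sufficiently large $n$,*

$$\psi_n\le2^{29}f_n,\qquad \mathbb E\bigl[H(V_n);\,Z(V_n)\le2^{-42}\bigr]\le\tfrac14f_n.\tag{7}$$

*Proof.* By (3), $H(V^\mp)=H(V)\pm\Delta$ with $0\le\Delta\le f(V)\le1/4$. The average of $f(V^-)$ and $f(V^+)$ is $f(V)-\Delta^2$. This proves the first claim.

Next we show that

$$\tfrac12\bigl(\psi(V^-)+\psi(V^+)\bigr)\le0.7\,\psi(V)+2^{24}f(V).\tag{8}$$

If $x(V)\ge16$, then (4) gives $\psi(V^+)=\psi(V)/4$ and $\psi(V^-)\le(16/15)^2\psi(V)$, which suffices. If $x(V)<16$, then $\psi(V^-)=0$ and $\psi(V^+)\le2^{-8}$. Moreover, $\psi(V^+)$ is nonzero only if $x(V)\ge8$. In that case (2) gives $2^{-32}\le H(V)\le2^{-8}$, so $f(V)\ge2^{-33}$. This proves (8).

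Iterate (8) and use $f_{n-j}\le(4/3)^jf_n$ to get

$$\psi_n\le0.7^n+2^{24}\sum_{j=1}^n0.7^{\,j-1}f_{n-j}\le0.7^n+20\cdot2^{24}f_n.$$

Since $f_n\ge(3/4)^nf_0$ and $f_0>0$, we have $0.7^n\le f_n$ for large $n$. The first inequality of (7) follows.

For the second, if $x=x(V)\ge42$ then $H(V)\le2^{-x}=x^22^{-x}\psi(V)\le2^{-31}\psi(V)$. $\blacksquare$

### B. Proof of Theorem 1

The middle inequality holds because ML decoding is optimal.

*Upper bound.* The set $\mathcal A=\{a:Z(W_a)\le N^{-2}\}$ is standard. For large $n$ it has $P_e^{\rm SC}\le\sum_{a\in\mathcal A}Z(W_a)\le1/N\le\epsilon$. Since $I(W)=\mathbb EI(V_n)$,

$$\begin{aligned}I(W)-\frac{|\mathcal A|}N&\le\mathbb E\bigl[I(V_n);\,Z(V_n)>2^{-16}\bigr]+\mathbb P\{N^{-2}<Z(V_n)\le2^{-16}\}\\&\le2^{32}f_n+4n^2\psi_n.\end{aligned}$$

For the first term we used $I=f/H$ and $H\ge Z^2$. By (7), the right side is at most $Kn^2f_n$ with $K=2^{33}$.

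*Lower bound.* Choose $c_0$ so that $(12c_0)^{1/4}\le2^{-42}$. Let $\mathcal C$ be an $r$-check code on a standard set $\mathcal A$, with $P_e^{\rm ML}\le\epsilon$. For large $n$ some index is frozen, since otherwise the rate is at least $1-r/N$, contrary to the strong converse. Let $b$ be the largest frozen index.

We claim that $P_e(W_b)\le3c_0$ for large $n$. If $b>N-2^\ell$, its first $n-\ell$ signs are '$+$', so $Z(W_b)\le2^\ell Z(W)^{2^{n-\ell}}$, which tends to zero. Otherwise Theorem 3 applies. As $2^\ell\le2(r+1)$, it gives

$$P_e(W_b)\le2^\ell(2\epsilon)^{1/(2r+2)}\le3c_0.$$

Under each of the three rankings in Definition 1, (2) implies $Z(W_a)^4\le2E(W_b)$ for all $a\in\mathcal A$. Hence $Z(W_a)\le2^{-42}$ throughout $\mathcal A$. By (7),

$$\begin{aligned}I(W)-\frac{|\mathcal A|}N&=\frac1N\sum_{a\notin\mathcal A}\bigl(1-H(W_a)\bigr)-\frac1N\sum_{a\in\mathcal A}H(W_a)\\&\ge f_n-\frac2N\sum_{a\in\mathcal A}H(W_a)\ \ge\ \tfrac12f_n.\end{aligned}$$

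The rate of $\mathcal C$ is at most $|\mathcal A|/N$. $\blacksquare$

*Remark 2.* Lemma 5 gives $f_n\ge f_0N^{-0.416}$, which already rules out scaling exponent $2$. The set used in the upper bound has a vanishing sum of Bhattacharyya parameters, so the bound of [6] quoted in the introduction applies to it. Therefore $\Gamma_r^{\rm ML}(n,\epsilon)\ge N^{-1/3.553-o(1)}$ for every $W$ and every $\epsilon$ as in Theorem 1.

**Example 1.** The admissible range of $\epsilon$ can be far larger than our constant suggests. Let $W$ be the BEC with erasure probability $1/2$, let $r=0$, and let $\epsilon<1/128$. Write $Z_n=Z(V_n)$, and note that $Z_n$ and $1-Z_n$ have the same law. For large $n$, the argument above forces $Z(W_a)<1/4$ on $\mathcal A$. So the gap is at least $\frac12\mathbb P\{1/4\le Z_n\le3/4\}$.

By (7) and symmetry, $Z_{n-50}$ lies in $[2^{-42},1-2^{-42}]$ with probability at least $2f_{n-50}\ge2f_n$. From any point of this interval, apply '$-$' whenever the current value is at most $1/2$, and '$+$' otherwise. Within $50$ steps the value enters $[1/4,3/4]$, and it stays there. Hence $\Gamma_0^{\rm ML}(n,\epsilon)\ge2^{-50}f_n$, and the two exponents agree for all $\epsilon<1/128$.

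## V. Errors of Large Weight

We turn to Theorem 2. From here on, $\mathcal C$ is the plain code on $\mathcal A$ and $n$ is sufficiently large. We use only the following two properties, each holding for large $n$:

$$\max_{a\in\mathcal A}Z(W_a)\le2^{-N^\beta}\ \text{ for every fixed }\beta<\tfrac12,\qquad d\le N^{0.6}.\tag{9}$$

Standard sets of rate $0<R<I(W)$ satisfy (9). Indeed, for every $\beta<1/2$ the fraction of indices with $Z(W_a)\le2^{-N^\beta}$ tends to $I(W)$ [9]. By (2), $E(W_a)\le2^{-N^\beta}$ on $\mathcal A$ under any of the three rankings, and $Z^2\le2E$ gives the first property. The second holds because a vanishing fraction of indices has $w(a)>0.6n$.

By (4), $Z(V^s)\ge Z(V)^{2^{w(s)}}$ for every $V$ and $s$. So (9) also implies $d\ge N^{1/2-o(1)}$.

Fix the parameters

$$\kappa=10^{-4},\qquad\eta=N^{-1/10},\qquad D=N^{1-\kappa},\qquad h=\eta N^{1-5\kappa}.$$

Let $X$ be uniform on $\mathcal C$, and let $Y$ be the corresponding output of $W$. Let $\mathcal S$ contain each coordinate independently with probability $\eta$. Then $\tilde Y=(\mathcal S,Y_{\mathcal S^c})$ is the output of a BMS channel $\tilde W$, namely $W$ followed by an erasure with probability $\eta$.

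### A. The Cost of Additional Erasures

The erasures remove order $\eta N$ bits of capacity. We show that the equivocation they cause is smaller by a power of $N$. The first step is that short strings are insensitive to them.

**Lemma 6.** *If $s$ has length $j$, then $E(\tilde W^s)\le(1+\eta/E(W))^{2^j}E(W^s)$.*

*Proof.* Channel $W^s$ is built from $2^j$ copies of $W$. For a set $T$ of copies, let $e_T$ be twice the least probability of error when their outputs are withheld. Replacing the copies in $T$ by BECs with erasure probability $E(W)$ upgrades $W^s$. These BECs all erase with probability $E(W)^{|T|}$. Hence $E(W^s)\ge E(W)^{|T|}e_T$. Average the resulting bound on $e_T$ over the erased set $T$. $\blacksquare$

**Lemma 7.** *We have $H(X|\tilde Y)\le h$.*

*Proof.* All cosets of $\mathcal C$ have the same equivocation, so we may take the frozen bits to be uniform and known. By the chain rule,

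$$H(X|\tilde Y)\le\sum_{a\in\mathcal A}H(\tilde W_a).$$

Let $\tilde V_j=\tilde W^{S_1\cdots S_j}$. Let $\sigma$ be the first $j$ with $Z(V_j)\le N^{-2}$. When $\sigma\le n$, let $J$ count the '$+$' signs among $S_{\sigma+1},\dots,S_n$. For large $n$ we have $\sigma\ge1$, so $Z(V_\sigma)>N^{-4}$ and $Z(V_n)>2^{-4n2^J}$. By (9), an index in $\mathcal A$ must have $\sigma\le n$ and $J\ge0.49n$. Thus

$$\tfrac1NH(X|\tilde Y)\le\mathbb E\bigl[H(\tilde V_n);\ \sigma\le n,\ J\ge0.49n\bigr].\tag{10}$$

Condition on $\sigma\le n$ and on $S_1^\sigma$. The remaining signs are independent and uniform. Changing one of them from '$-$' to '$+$' increases $J$ and does not increase $H(\tilde V_n)$. By Harris's inequality [15], an increasing and a decreasing function of independent variables have nonpositive covariance. Since $H(\tilde V_j)$ is a martingale,

$$\mathbb E\bigl[H(\tilde V_n);\,J\ge0.49n\,\big|\,S_1^\sigma\bigr]\le H(\tilde V_\sigma)\,\mathbb P\{J\ge0.49n\,|\,S_1^\sigma\}.\tag{11}$$

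Suppose first that $\sigma\le n/20$. Then $2^\sigma\eta\le N^{-1/20}$, and Lemma 6 gives $E(\tilde V_\sigma)\le2N^{-2}$. By (2), $H(\tilde V_\sigma)\le2/N$.

Suppose next that $\sigma>n/20$. Then $J$ has conditional mean at most $0.475n$. By Hoeffding's inequality, the probability in (11) is at most $\exp(-2\cdot0.015^2n)\le N^{-6\kappa}$.

Finally, $H(\tilde V_j)-H(V_j)$ is a nonnegative martingale that starts at $\eta I(W)$. Optional stopping gives

$$\mathbb E\bigl[H(\tilde V_\sigma);\,\sigma\le n\bigr]\le\eta+N^{-2}.$$

The right side of (10) is therefore at most $2/N+N^{-6\kappa}(\eta+N^{-2})\le\eta N^{-5\kappa}$. $\blacksquare$

### B. A Short List

Small equivocation yields a list that contains $X$ with probability at least $1/2$. We amplify this using the blowing-up method of Ahlswede, Gács, and Körner [16].

**Lemma 8.** *There are lists $\mathcal L(\tilde y)\subseteq\mathcal C$ with $\max_{\tilde y}|\mathcal L(\tilde y)|\le2^{o(\eta D)}$ such that*

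$$\mathbb P\{X\notin\mathcal L(\tilde Y)\}\le\exp(-N^{0.7}).$$

*Proof.* Let $t=\lceil N^{0.85}\rceil$. For $x\in\mathcal C$ and a set of coordinates $T$, put

$$\pi_T(x,\tilde y)=\frac{\prod_{i\notin T}\tilde W(\tilde y_i|x_i)}{\sum_{x'\in\mathcal C:\,x'_T=x_T}\prod_{i\notin T}\tilde W(\tilde y_i|x'_i)},$$

with $0/0=0$. Place $x$ in $\mathcal L(\tilde y)$ if $\pi_T(x,\tilde y)\ge2^{-2h}$ for some $T$ with $|T|\le t$. There are at most $(2N+1)^t$ pairs $(T,x_T)$, and each contributes at most $2^{2h}$ codewords. The size bound follows, since $2h+t\log(2N+1)=o(\eta D)$.

By symmetry, the ratios $\tilde\lambda_i=\tilde W(\tilde Y_i|X_i\oplus1)/\tilde W(\tilde Y_i|X_i)$ are independent and identically distributed. By linearity,

$$\frac1{\pi_T(X,\tilde Y)}=\Phi_T\triangleq\sum_{c\in\mathcal C:\,c_T=0}\ \prod_{i:\,c_i=1}\tilde\lambda_i\ \ge1.$$

Let $\rho$ be the least $|T|$ for which $\Phi_T\le2^{2h}$. Then $X\in\mathcal L(\tilde Y)$ exactly when $\rho\le t$. Since $\mathbb E\log\Phi_\emptyset=H(X|\tilde Y)\le h$, Markov's inequality gives $\mathbb P\{\rho=0\}\ge1/2$.

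The sum $\Phi_{T\cup\{i\}}$ is at most $\Phi_T$ and does not depend on $\tilde\lambda_i$. Changing one ratio therefore changes $\rho$ by at most $1$. By McDiarmid's inequality [17], a deviation of $\rho$ from its mean by at least $u$, in a given direction, has probability at most $\exp(-2u^2/N)$. The lower tail shows that $\mathbb E\rho\le\sqrt N$. The upper tail then gives

$$\mathbb P\{\rho>t\}\le\exp\bigl(-2(t-\sqrt N)^2/N\bigr)\le\exp(-N^{0.7}).\qquad\blacksquare$$

### C. Discarding Distant Codewords

Let $X'$ be drawn from the posterior distribution of $X$ given $Y$, independently of $X$ given $Y$. The set $\mathcal S$ is independent of $(X,X',Y)$.

Kudekar et al. [18] used such a randomized decoder to separate near errors from distant ones in Reed–Muller codes. The idea of decoding a noisier output to a list, and then pruning the list with the remaining information, is due in that setting to Abbe and Sandon [19].

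**Proposition 9.** *We have $\mathbb P\{|X\oplus X'|>D\}\le\exp(-N^{2/3})$.*

*Proof.* Write $\Lambda(x)=\prod_{i\in\mathcal S}W(Y_i|x_i)$. Exchanging $X$ and $X'$ preserves the law of $(X,X',Y,\mathcal S)$. Hence

$$\mathbb P\{|X\oplus X'|>D\}\le2\,\mathbb P\{|X\oplus X'|>D,\ \Lambda(X')\ge\Lambda(X)\}.$$

The event on the right implies at least one of the following.

1. $X'\notin\mathcal L(\tilde Y)$. The pair $(X',\tilde Y)$ has the same law as $(X,\tilde Y)$, so this has probability at most $\exp(-N^{0.7})$.
2. $X$ and $X'$ differ in more than $D$ coordinates, but fewer than $\eta D/2$ of these lie in $\mathcal S$. By the Chernoff bound, this has probability at most $\exp(-\eta D/8)$.
3. Some $x\in\mathcal L(\tilde Y)$ differs from $X$ in at least $\eta D/2$ coordinates of $\mathcal S$ and has $\Lambda(x)\ge\Lambda(X)$.

For the third event, condition on $(X,\tilde Y)$. This fixes the list, while $Y_{\mathcal S}$ remains distributed as the output of $W$ on input $X_{\mathcal S}$. By the Bhattacharyya and union bounds, the probability is at most $2^{o(\eta D)}Z(W)^{\eta D/2}$.

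Since $\eta D=N^{0.9-\kappa}$, adding the three bounds proves the claim. $\blacksquare$

## VI. Errors of Small Weight

In this section we treat codewords of weight at most $2D$ and finish the proof of Theorem 2. Abbreviate $Z=Z(W)$. The following count is proved in the Appendix.

**Lemma 10.** *There is an absolute constant $c_2>0$ such that, for $d\le i\le2D$, the code $\mathcal C$ has at most $2^{iN^{-c_2}}$ words of weight at most $i$.*

Break likelihood ties using an independent uniformly random ordering of $\mathcal C$. For nonzero $c\in\mathcal C$, let $\mathcal B_c$ be the event that $X\oplus c$ is preferred to $X$. Then

$$P_e^{\rm ML}=\mathbb P\Bigl\{\bigcup_{c\ne0}\mathcal B_c\Bigr\},\qquad\mathbb P\{\mathcal B_c\}=P_2(|c|).$$

**Lemma 11.** *We have $Z^ie^{-O(\sqrt i)}\le P_2(i)\le Z^i$. Moreover, there is $\vartheta=\vartheta(W)<1$ such that any two distinct codewords $c,c'$ of weight $d$ satisfy*

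$$\mathbb P\{\mathcal B_c\cap\mathcal B_{c'}\}\le Z^d\vartheta^{d/2}.$$

*Proof.* Draw $y$ from the distribution $\sqrt{W(y|0)W(y|1)}/Z$, and let $L=\ln(W(y|0)/W(y|1))$. This variable is symmetric about zero. It has finite variance, because $\mathbb Ee^{|L|/2}\le2/Z$. With independent copies $L_1,\dots,L_i$,

$$P_2(i)=\tfrac12\sum_{y_1^i}\min_{u\in\{0,1\}}\prod_{j=1}^iW(y_j|u)=\tfrac12Z^i\,\mathbb Ee^{-|L_1+\dots+L_i|/2}.$$

By Jensen's inequality, the last expectation lies between $\exp(-\frac12\sqrt{i\,\mathbb EL^2})$ and $1$. This proves the first claim.

Now let $\lambda_j=W(Y_j|X_j\oplus1)/W(Y_j|X_j)$. These ratios are independent and identically distributed, with $\mathbb E\lambda_1^{1/2}=Z$. They are not constant: the constant would be $Z^2\in(0,1)$, and by channel symmetry its reciprocal would also occur. Hence

$$\vartheta\triangleq\bigl(\mathbb E\lambda_1^{1/4}\bigr)^2/Z<1.$$

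Suppose that the supports of $c$ and $c'$ share $k$ coordinates. Since $|c\oplus c'|\ge d$, we have $k\le d/2$. On $\mathcal B_c\cap\mathcal B_{c'}$, the product of the $\lambda_j$ over each support is at least $1$. Therefore

$$\mathbb P\{\mathcal B_c\cap\mathcal B_{c'}\}\le\mathbb E\Bigl[\prod_{j:c_j=1}\lambda_j^{1/4}\prod_{j:c'_j=1}\lambda_j^{1/4}\Bigr]=Z^k(\vartheta Z)^{d-k}\le Z^d\vartheta^{d/2}.\qquad\blacksquare$$

*Proof of Theorem 2.* For the lower bound, apply inclusion-exclusion to the words of weight $d$:

$$P_e^{\rm ML}\ge MP_2(d)-M^2Z^d\vartheta^{d/2}.\tag{12}$$

For the upper bound, consider the decoder that draws $X'$ and outputs the most preferred codeword within distance $D$ of $X'$. If $|X\oplus X'|\le D$ and this decoder errs, then $\mathcal B_c$ occurs for some $c$ with $0<|c|\le2D$. The ML decoder does at least as well as this one.

A Reed–Muller code of minimum distance $d$ has no weights strictly between $d$ and $3d/2$ [20], so neither does $\mathcal C$. By Proposition 9 and Lemmas 10 and 11,

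$$\begin{aligned}P_e^{\rm ML}&\le MP_2(d)+\sum_{i\ge3d/2}\bigl(2^{N^{-c_2}}Z\bigr)^i+\exp(-N^{2/3})\\&\le MP_2(d)+2Z^{1.4d}.\end{aligned}\tag{13}$$

The last step holds for large $n$, because $d\to\infty$ and $d\le N^{0.6}$.

By Lemmas 10 and 11, $1\le M\le2^{o(d)}$ and $P_2(d)=Z^de^{-O(\sqrt d)}$. The correction terms in (12) and (13) are therefore $O(e^{-c_1d})MP_2(d)$ for some $c_1(W)>0$. The same two estimates give $MP_2(d)=Z^{(1+o(1))d}$. $\blacksquare$

*Remark 3.* Condition (9) is preserved when the channel is upgraded. So the formula of Theorem 2 also holds when a code designed for $W$ is used over any fixed upgraded channel that is not noiseless. In that case $P_2$ and $Z$ refer to the channel in use.

**Corollary 12.** *For $r=0$ and every $W$, the exponent $2$ in Theorem 3 cannot be reduced, even for standard sets.*

*Proof.* Let $w=\lfloor n/2\rfloor$ and $\mathcal A=\{a:P_e(W_a)<P_2(2^{w-1})\}$. Deleting the '$-$' signs of $a$ upgrades $W_a$ to a channel equivalent to $2^{w(a)}$-fold repetition. Hence $w(a)\ge w$ on $\mathcal A$.

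The index made of $w$ plus signs followed by minus signs has probability of error at most $NZ^{2^w}$. It lies in $\mathcal A$ by Lemma 11. Thus $d=2^w$ and (9) holds, so $P_e^{\rm ML}=Z^{(1+o(1))d}$. Every frozen $b$ has $P_e(W_b)\ge P_2(d/2)=Z^{(1+o(1))d/2}$. Therefore $P_e^{\rm ML}\le P_e(W_b)^{2-o(1)}$. $\blacksquare$

## VII. Discussion and Outlook

Our results measure what is lost by using SC decoding in place of the best decoder. At a fixed small probability of error, the loss in the gap to capacity is at most polylogarithmic. At a fixed rate, ML decoding multiplies $\log(1/P_e)$ by at most $2+o(1)$, and its performance is determined by the codewords of minimum weight. A better scaling exponent requires a different code.

Several questions are not settled here.

- We proved Theorem 1 only for small $\epsilon$. Example 1 reaches $\epsilon<1/128$ for one channel. We do not know whether the exponents agree for every $\epsilon<1$.
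- The admissible $\epsilon$ shrinks with $r$. The theorem therefore does not cover a CRC whose length grows with $N$ while $\epsilon$ stays fixed.
- Theorem 1 concerns non-frozen sets designed for the channel in use. It does not cover Reed–Muller rate profiles or the interpolating designs of [21].
- Can the factor $n^2$ be removed from the upper bound on the ML gap? This would follow if the ML probability of error were small whenever each non-frozen channel is reliable, uniformly in $N$.

## Appendix: Proof of Lemma 10

We use the derivative method of Kaufman, Lovett, and Porat [22], with the reduction in the number of variables from [23]. Write $d=2^w$, and recall that $w\ge(1/2-o(1))n$. Each codeword is the table of values of a polynomial $p$ on $\mathbb F_2^n$ of degree at most $n-w$.

Let $k=\lceil\log i\rceil+2$ and $j=n-k$. Then $2^k\le8i$ and $k\le(1-\kappa)n+4$. A codeword $p$ of weight at most $i$ is nonzero on at most a fraction $2^{-j-2}$ of $\mathbb F_2^n$. For independent uniform $v_1,\dots,v_j\in\mathbb F_2^n$, form the $j$-fold derivative

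$$p_v(x)=\sum_{\alpha\in\mathbb F_2^j}p(x+\alpha_1v_1+\dots+\alpha_jv_j).$$

Each term with $\alpha\ne0$ is evaluated at a uniform point. So, for each $x$, we have $p_v(x)\ne p(x)$ with probability at most $1/4$.

Take $6n+1$ independent derivatives of this kind. By Hoeffding's inequality, their majority is wrong at a given $x$ with probability at most $e^{-3n/4}<2^{-n}$. For some choice of directions, the majority therefore equals $p$ everywhere.

If its directions are linearly dependent, $p_v$ is zero. Otherwise it is constant on the cosets of their span and has degree at most $n-w-j=k-w$. It is then specified by the directions and by a polynomial of degree at most $k-w$ in $k$ variables. The logarithm of the number of possible $p$ is thus at most

$$(6n+1)\Bigl(n^2+\sum_{m\le k-w}\binom km\Bigr).$$

For large $n$ we have $w-k/2\ge\kappa n/4$. Hoeffding's inequality bounds the binomial sum by $2^ke^{-2(w-k/2)^2/k}\le8i\,e^{-\kappa^2n/8}$. Since $i\ge N^{1/2-o(1)}$, the displayed quantity is at most $iN^{-c_2}$ with $c_2=\kappa^2/8$. $\blacksquare$
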